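\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\title[Invariant functions and extremality]
{Invariant functions and extremality of invariant measures for resolvents,
via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J35 (primary), 60J45, 37A30 (secondary)}

\begin{document}

\begin{abstract}
Beznea, C\^impean, and R\"ockner characterized the invariant functions of a
sub-Markovian resolvent of kernels with a $\sigma$-finite sub-invariant measure
$m$, showing in particular that harmonic and coharmonic functions in $L^p$
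coincide. They deduced that a probability $m$ is an extremal invariant measure
exactly when the resolvent is $m$-irreducible and $m$-recurrent. We give a short
proof of both theorems in their full generality. The potential theory of the
original argument is replaced by the equality case of Jensen's inequality,
applied once to the resolvent and once to a symmetrization of it. We also
identify a trivial case which must be excluded from the second theorem, and we
answer a question left open in connection with the first.
\end{abstract}

\maketitle

\section{Introduction}

The link between invariant functions, irreducibility, and extremality is
classical for Markov kernels and semigroups which preserve a probability
measure: see \cite{DaZa96}, \cite{Ha06}, and \cite{Ne15}, as well as
\cite{AlKoRo97} for symmetric Dirichlet forms and \cite{Sc04} for invariant sets
and functions in the recurrent case. Beznea, C\^impean, and R\"ockner
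\cite{BeCiRo} extended it to an arbitrary sub-Markovian resolvent of kernels
$\U=(U_\alpha)_{\alpha>0}$ with a sub-invariant measure $m$, assuming neither
symmetry nor continuity. Their main theorem on invariant functions is
\cite{BeCiRo}, Theorem 2.27, and their extremality theorem is \cite{BeCiRo},
Theorem 4.3.

The aim of this note is to derive both theorems from one elementary lemma. The
proofs in \cite{BeCiRo} go through excessive regularization, the complete
maximum principle, a description of absorbing sets by excessive functions, and
two separate truncation arguments followed by approximation with step functions.
The survey \cite{BeCi17} restates the first theorem and refers to \cite{BeCiRo}
for the proof, and we know of no other proof in this generality. None of these
tools is needed here. Apart from basic measure theory we quote only the
existence of the adjoint resolvent, which is required in order to state the
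results.

The note is organized as follows.

In Section 2 we work with the measure $\pi(dx,dy)=m(dx)\,\alpha U_\alpha(x,dy)$
on pairs of points. A function $u$ is invariant precisely when $u(x)=u(y)$
$\pi$-a.e.\ (Proposition \ref{criterion}), and this condition is visibly the
same for $\U$ and for its adjoint. The key step is Lemma \ref{jensen}: for a
harmonic function in $L^p$, sub-invariance forces equality in Jensen's
inequality. This one equality gives both $u(x)=u(y)$ and the absence of loss of
mass for the adjoint on $[u\neq0]$, hence coharmonicity. The only other
nontrivial implication of the characterization, Theorem \ref{invariant}, is the
same lemma for a symmetrized kernel.

In Section 3 we obtain the extremality theorem, Theorem \ref{extremal}, by
comparing the two marginals of $\pi$. The statement in \cite{BeCiRo} needs a
small correction when the resolvent vanishes $m$-a.e.; see Remark
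\ref{degenerate}. We end with a three-point example which gives a negative answer
to the question in \cite{BeCiRo}, Remark 2.28, iii).

The underlying ideas are not new in themselves. For a stationary Markov chain,
$u(x)=u(y)$ is a familiar form of invariance. In that case Lemma \ref{jensen}
reduces to the classical fact that two integrable random variables with the same
law and with $\mathbb E(Y\,|\,X)=X$ are equal; see \cite{Gi71} for a stronger
statement. Convex functions dominated by $|t|^p$ are also a known device in
$L^p$-Liouville theorems, for instance in \cite{BoKo15}. The mass balance and
the conditioning used in Section 3 are standard; see \cite{At26} for a recent
account. Our contribution is the observation that, once the missing mass of the
kernel is placed at the value $0$ and the kernel is symmetrized, the classical
convexity argument proves the whole of the two theorems.

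\section{Invariant and harmonic functions of a sub-Markovian resolvent of kernels}

\noindent
{\bf Preliminaries on resolvents and duality.}
Let $(E,\B)$ be a Lusin measurable space and put $A^c:=E\setminus A$ for
$A\in\B$. We fix a sub-Markovian resolvent of kernels
$\U=(U_\alpha)_{\alpha>0}$, so that $\alpha U_\alpha1\le1$ and
\begin{equation}\label{res}
U_\beta=U_\alpha+(\alpha-\beta)U_\alpha U_\beta,\qquad
U_\alpha U_\beta=U_\beta U_\alpha,\qquad \alpha,\beta>0,
\end{equation}
and we set $U:=\sup_{\alpha>0}U_\alpha$. We also fix a $\sigma$-finite measure
$m$ with $m\circ\alpha U_\alpha\le m$ for every $\alpha>0$. In this situation
(\cite{BeBo04}, Theorem 1.4.14) there is a sub-Markovian resolvent of kernels
$\U^*=(U^*_\alpha)_{\alpha>0}$, the {\it adjoint} of $\U$, such that $U_\alpha$
and $U_\alpha^*$ are {\it in duality}:
\begin{equation}\label{dual}
\int f\,U_\alpha g\,dm=\int g\,U^*_\alpha f\,dm
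\qquad\text{for all measurable } f,g\ge0 .
\end{equation}
Taking $g=1$ shows that $m$ is sub-invariant for $\U^*$ too, so the two
resolvents play symmetric roles. The kernels $\alpha U_\alpha$ and
$\alpha U_\alpha^*$ act as contractions on $L^p:=L^p(E,m)$, $1\le p\le\infty$,
and \eqref{res} holds there. Elements of $L^p$ are represented by real-valued
$\B$-measurable functions, and equalities between functions on $E$ are meant
$m$-a.e.

\begin{lem}\label{null}
For each $x\in E$, the measures $U(x,\cdot)$ and $U_\alpha(x,\cdot)$,
$\alpha>0$, all have the same null sets.
\end{lem}

\begin{proof}
Iterating \eqref{res} gives
$U_\beta=\sum_{n\ge0}(\alpha-\beta)^nU_\alpha^{n+1}$ on bounded functions
whenever $|\alpha-\beta|<\alpha$. So for $A\in\B$ the nonnegative nonincreasing
function $\beta\mapsto U_\beta(x,A)$ is real analytic on $(0,\infty)$. If it has
a zero, it vanishes on a half-line, hence identically.
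\end{proof}

From now on $\alpha>0$ is arbitrary, and we write
\[
P:=\alpha U_\alpha,\qquad P^*:=\alpha U^*_\alpha,\qquad
\pi(dx,dy):=m(dx)\,P(x,dy).
\]
By Lemma \ref{null}, the null sets of $\pi$ do not depend on $\alpha$.

\medskip
\noindent
{\bf Invariance as a property of pairs of points.}

\begin{defi}[cf. \cite{AlKoRo97}, \cite{BeCiRo}]
A function $u\in L^p$, $1\le p\le\infty$, is {\it $\U$-invariant} if
$U_\beta(uf)=u\,U_\beta f$ for every $\beta>0$ and every bounded measurable
$f\ge0$. We write $\Sigma$ for the family of {\it $\U$-invariant sets}, that is,
of those $A\in\B$ for which $1_A$ is $\U$-invariant.
\end{defi}

\begin{prop}\label{criterion}
The family $\Sigma$ is a $\sigma$-algebra, and
\begin{equation}\label{sets}
A\in\Sigma\quad\Longleftrightarrow\quad \pi(A\times A^c)=\pi(A^c\times A)=0 .
\end{equation}
For $u\in L^p$, $1\le p\le\infty$, the four conditions below are equivalent.

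i) $u$ is $\U$-invariant.

ii) $u(x)=u(y)$ for $\pi$-a.e.\ $(x,y)$.

iii) $u$ is $\U^*$-invariant.

iv) $u$ is $\Sigma$-measurable.
\end{prop}

\begin{proof}
ii) $\Rightarrow$ i). By Lemma \ref{null}, for $m$-a.e.\ $x$ and every $\beta>0$
we have $u=u(x)$ $U_\beta(x,\cdot)$-a.e. Multiply by $f$ and integrate.

i) $\Rightarrow$ ii). Let $m(B)<\infty$. The function $1_B(x)(u(y)-u(x))$ is
$\pi$-integrable, because $P|u|+|u|\in L^p$. Its integral over any rectangle
$A\times C$ equals $\int_{A\cap B}\big(P(u1_C)-uP1_C\big)\,dm=0$, so it vanishes
$\pi$-a.e. Now let $B$ increase to $E$.

ii) $\Leftrightarrow$ iii). By \eqref{dual}, the measure $m(dx)P^*(x,dy)$ is the
image of $\pi$ under $(x,y)\mapsto(y,x)$. Hence condition ii) is the same for
$\U$ and for $\U^*$.

ii) $\Leftrightarrow$ iv). For $u=1_A$, the equivalence i) $\Leftrightarrow$ ii)
is \eqref{sets}, which shows that $\Sigma$ is a $\sigma$-algebra. For general
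$u$ put $A_r:=[u>r]$. The set where $u(x)\ne u(y)$ is the union, over rational
$r$, of the sets $(A_r\times A_r^c)\cup(A_r^c\times A_r)$. So ii) holds if and
only if all these $A_r$ belong to $\Sigma$.
\end{proof}

\noindent
{\bf Harmonic functions and Jensen's inequality.}
The next lemma carries the whole argument.

\begin{lem}\label{jensen}
Let $Q$ and $Q^*$ be sub-Markovian kernels in duality with respect to $m$, and
let $u\in L^p$, $1\le p<\infty$, satisfy $Qu=u$. Then $u(x)=u(y)$ for
$m(dx)Q(x,dy)$-a.e.\ $(x,y)$, and $u\,Q^*1=u$.
\end{lem}

\begin{proof}
Put $\Phi(t):=|t|^p$ if $p>1$, and $\Phi(t):=\sqrt{1+t^2}-1$ if $p=1$. Then
$\Phi$ is strictly convex, vanishes only at $0$, and $0\le\Phi(t)\le|t|^p$.
Let $\nu_x$ be the image of $Q(x,\cdot)$ under $u$, completed to a probability
on $\mathbb R$ by placing the mass $1-Q1(x)$ at $0$. For $m$-a.e.\ $x$ its mean
is $Qu(x)=u(x)$, so Jensen's inequality gives
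\[
\Phi(u(x))\le\int\Phi\,d\nu_x=Q(\Phi\circ u)(x),
\]
with equality only if $\nu_x=\delta_{u(x)}$. Integrating, we get
\[
\int\Phi\circ u\,dm\ \le\ \int Q(\Phi\circ u)\,dm
\ =\ \int(\Phi\circ u)\,Q^*1\,dm\ \le\ \int\Phi\circ u\,dm\ <\ \infty .
\]
Both inequalities are therefore equalities. The first gives
$\nu_x=\delta_{u(x)}$ for $m$-a.e.\ $x$, and the second gives $Q^*1=1$ on
$[u\ne0]$.
\end{proof}

We can now prove \cite{BeCiRo}, Theorem 2.27.

\begin{thm}\label{invariant}
Let $u\in L^p$, where either $1\le p<\infty$, or $p=\infty$ and $m(E)<\infty$.
Among the conditions

i) $\alpha U_\alpha u=u$ for some (equivalently, for every) $\alpha>0$;

ii) $\alpha U^*_\alpha u=u$ for some (equivalently, for every) $\alpha>0$;

iii) $u$ is $\U$-invariant;

iv) $U_\alpha u=u\,U_\alpha1$ and $U^*_\alpha u=u\,U^*_\alpha1$ for some
(equivalently, for every) $\alpha>0$;

v) $u$ is $\Sigma$-measurable;

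\noindent
we have i) $\Leftrightarrow$ ii) $\Rightarrow$ iii) $\Leftrightarrow$ iv)
$\Leftrightarrow$ v). All five are equivalent if $\alpha U_\alpha1=1$ or
$\alpha U^*_\alpha1=1$. The functions in $L^p$ which satisfy i) form a vector
lattice for the pointwise order.
\end{thm}

\begin{proof}
If $m(E)<\infty$ then $L^\infty\subset L^1$, so Lemma \ref{jensen} is available
in all cases. If $\alpha U_\alpha u=u$, then \eqref{res} gives
$u=\alpha U_\beta u+(\beta-\alpha)U_\beta u=\beta U_\beta u$. Thus i), and
likewise ii), does not depend on $\alpha$.

Proposition \ref{criterion} gives iii) $\Leftrightarrow$ v). It also shows that
iii) implies iv) for every $\alpha$: take $f=1$ in the definition of invariance,
for $\U$ and for $\U^*$.

i) $\Rightarrow$ ii), iii). By Lemma \ref{jensen} with $Q=P$ and Proposition
\ref{criterion}, $u$ is invariant for both resolvents and $uP^*1=u$. Hence
$P^*u=uP^*1=u$. Exchanging $\U$ and $\U^*$ gives ii) $\Rightarrow$ i).

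iv) $\Rightarrow$ iii). Suppose that iv) holds for one $\alpha$, and define
\[
Qf:=\tfrac12(Pf+P^*f)+\big(1-\tfrac12(P1+P^*1)\big)f .
\]
This is a Markovian kernel in duality with itself, and iv) gives $Qu=u$. Since
$P\le2Q$, Lemma \ref{jensen} yields $u(x)=u(y)$ $\pi$-a.e., which is iii).

If $P1=1$ or $P^*1=1$, then iv) contains i) or ii), respectively. Finally, let
$u$ satisfy i). Then $uP1=Pu=u$ by iv), and $|u|$ is invariant by v). So
$P|u|=|u|P1=|u|$, which proves the lattice property.
\end{proof}

\section{Irreducibility and extremality of invariant measures}

In this section the sub-invariant measure $m$ is a probability. We denote by
$\I$ the set of probabilities $\mu$ with $\mu\circ\beta U_\beta=\mu$ for every
$\beta>0$, and by $\G^m$ the set of probabilities $u\cdot m$ whose density $u$
is $\U$-invariant.

\begin{defi}[cf. \cite{BeCiRo}]
A set $A\in\B$ is {\it $\U$-absorbing} if $U1_{A^c}=0$ $m$-a.e.\ on $A$. The
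resolvent is {\it $m$-irreducible} if every $\U$-absorbing set has measure $0$
or $1$. It is {\it $m$-recurrent} if $m([0<Uf<\infty])=0$ whenever
$0\le f\in L^1$, and {\it $m$-symmetric} if \eqref{dual} holds with $\U^*=\U$.
\end{defi}

By Lemma \ref{null}, $A$ is $\U$-absorbing if and only if $\pi(A\times A^c)=0$.
Recurrence enters only through the following lemma.

\begin{lem}\label{recurrent}
i) If $m\in\I$, then $\U$ is $m$-recurrent.

ii) If $\U$ is $m$-recurrent, then $P1=P^*1=1_{[U1>0]}$.
\end{lem}

\begin{proof}
i) Let $f\ge0$ and $v:=Uf$. Letting $\beta\searrow0$ in \eqref{res} gives
$v=U_\alpha f+Pv$. Hence $P(v\wedge n)\le v\wedge n$. The two sides have the
same finite integral, so they are equal, and $n\to\infty$ gives $Pv=v$. Thus
$U_\alpha f=0$ on $[v<\infty]$, and $v=0$ there by Lemma \ref{null}.

ii) Put $h:=P1$. By \eqref{res},
$U_\beta(1-h)=U_\alpha(1-\beta U_\beta1)\le1/\alpha$ for every $\beta>0$. So
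$U(1-h)$ is finite, and it vanishes by recurrence. Therefore $Ph=P1=h$, and
$\int hP^*1\,dm=\int Ph\,dm=\int h\,dm$. It follows that
\[
h\le1_{[h>0]}\le P^*1 .
\]
The outer terms have the same integral by \eqref{dual}, so all three are equal.
Finally, $[h>0]=[U1>0]$ by Lemma \ref{null}.
\end{proof}

We come to \cite{BeCiRo}, Theorem 4.3.

\begin{thm}\label{extremal}
Among the conditions

i) $\U$ is $m$-irreducible;

ii) $\G^m=\{m\}$;

iii) $m$ is an extreme point of $\G^m$;

iv) $m$ is an extreme point of $\I$;

\noindent
we always have i) $\Rightarrow$ ii) $\Leftrightarrow$ iii), and the first three
are equivalent when $\U$ is $m$-symmetric or $m$-recurrent. Condition iv) holds
if and only if $\U$ is $m$-recurrent and $m$-irreducible and $m([U1>0])>0$.

In particular, all four conditions are equivalent for an $m$-recurrent resolvent
which does not vanish $m$-a.e.
\end{thm}

\begin{proof}
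ii) $\Leftrightarrow$ iii). Both conditions say that $\Sigma$ is $m$-trivial.
Indeed, if it is, then invariant densities are constant by Proposition
\ref{criterion}, so ii) and iii) hold. If instead $A\in\Sigma$ and $0<m(A)<1$,
then $m$ is a proper convex combination of the distinct elements
$m(\cdot\,|A)$ and $m(\cdot\,|A^c)$ of $\G^m$, so both fail.

i) $\Rightarrow$ ii). Invariant sets are absorbing by \eqref{sets}, so $\Sigma$
is $m$-trivial.

ii) $\Rightarrow$ i), in the symmetric or recurrent case. Here $P1=P^*1$, by
symmetry or by Lemma \ref{recurrent}, ii). Thus $\pi(A\times E)=\pi(E\times A)$
for every $A\in\B$, and subtracting $\pi(A\times A)$ gives
\[
\pi(A\times A^c)=\pi(A^c\times A).
\]
By \eqref{sets}, every absorbing set is invariant, hence has measure $0$ or $1$.

It remains to treat iv). Suppose that $\U$ is $m$-recurrent and $m$-irreducible
and $m([U1>0])>0$. The set $[U1=0]$ is absorbing, hence negligible. Lemma
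\ref{recurrent}, ii) then gives $P^*1=1$ for every $\alpha$, that is, $m\in\I$.
Since iv) also includes $m\in\I$, we may assume from now on that $m\in\I$.

Then $P^*1=1$, and by Lemma \ref{recurrent} the resolvent is $m$-recurrent and
$U1>0$ $m$-a.e. So we only have to show that iii) $\Leftrightarrow$ iv). By
\eqref{dual}, a probability $u\cdot m$ lies in $\I$ if and only if $P^*u=u$ for
every $\alpha$. By Theorem \ref{invariant} with $p=1$, this means that $u$ is
$\U$-invariant. Hence
\[
\G^m=\{\mu\in\I:\mu\ll m\}.
\]
Both terms of a proper convex decomposition of $m$ are absolutely continuous
with respect to $m$. So $m$ has the same decompositions in $\I$ as in $\G^m$,
and iii) $\Leftrightarrow$ iv).
\end{proof}

\begin{rem}\label{degenerate}
The proviso that $\U$ does not vanish $m$-a.e.\ is not stated in \cite{BeCiRo},
Theorem 4.3, but it cannot be dropped. The zero resolvent on a one-point space
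is $m$-recurrent and satisfies i)--iii), while $\I$ is empty. There is
essentially no other exception. If $U1=0$ $m$-a.e., then iv) fails and every set
is invariant, so i)--iii) fail as well unless $m$ is a Dirac mass. Theorem
\ref{extremal} therefore contains the original statement in every case in which
that statement is true. The proviso is automatic if recurrence is defined, as in
\cite{BeCi17}, by the existence of $0\le f\in L^1$ with $Uf=\infty$ $m$-a.e.
\end{rem}

\noindent
{\bf Example} (Both equations are needed).
It is asked in \cite{BeCiRo}, Remark 2.28, iii), whether the single equation
$U_\alpha u=u\,U_\alpha1$ implies that $u$ is $\U$-invariant. It does not. Let
$m$ be the uniform probability on $E=\{-1,0,1\}$, and let
$U_\alpha:=(\alpha-\mathsf L)^{-1}$, where
\[
\mathsf Lf(0):=f(1)+f(-1)-2f(0),\qquad \mathsf Lf(\pm1):=-f(\pm1).
\]
The measure $m$ is sub-invariant, because
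$\int\mathsf Lf\,dm=-\frac23f(0)\le0$ for $f\ge0$. Explicitly,
\[
U_\alpha f(\pm1)=\frac{f(\pm1)}{\alpha+1},\qquad
U_\alpha f(0)=\frac1{\alpha+2}\Big(f(0)+\frac{f(1)+f(-1)}{\alpha+1}\Big).
\]
The function $u(x):=x$ satisfies $U_\alpha u=u\,U_\alpha1$ for every $\alpha>0$.
But $\pi$ charges $(0,1)$ and $(0,-1)$, so by Proposition \ref{criterion} only
the constants are $\U$-invariant. Since $\{1\}$ is absorbing, the example also
shows that ii) does not imply i) in Theorem \ref{extremal} without an extra
hypothesis such as symmetry or recurrence.

\end{document}
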